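\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\CE}{\mathcal E}\newcommand{\CL}{\mathcal L}\newcommand{\CP}{\mathcal P}
\newcommand{\g}{\mathfrak g}\newcommand{\tO}{\widetilde O}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\mass}{\mathrm{mass}}
\newcommand{\rk}{\operatorname{rk}}

\title{A Deuring--Eichler formula for supersingular Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

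\begin{document}
\begin{abstract}
We count the Enriques quotients of a supersingular K3 surface in odd characteristic $p$. We prove an explicit mass formula for every such surface, and a class number formula with finitely many constants that depend neither on $p$ nor on the surface. We evaluate enough of these constants to obtain the exact number of quotients of a general surface of Artin invariant $4$ (for $p\geq7$) or $5$ (for $p\geq 5$). For $p\geq13$ the number of superspecial Enriques surfaces is a quasi-polynomial in $p$ of degree ten, which we determine up to $O(p^5)$.
\end{abstract}
\maketitle

\section*{Introduction}
By theorems of Deuring and Eichler, the supersingular elliptic curves in characteristic $p$ satisfy $\sum 1/|\Aut(E)|=(p-1)/24$, and their number is $p/12$ plus a periodic function of $p$. We prove analogues of both statements for Enriques surfaces.

Let $k$ be algebraically closed of characteristic $p\geq3$. We call an Enriques surface \emph{supersingular} if its K3 cover $X$ is supersingular, and \emph{superspecial} if $X$ has Artin invariant $\sigma=1$. For $p>3$ the supersingular Enriques surfaces are exactly the unirational ones, by a theorem of Zou \cite{Zo}. Jang showed that $X$ has an Enriques quotient if and only if $\sigma\leq5$ \cite{Ja2}.

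Behrens constructed a period space for marked supersingular Enriques surfaces and described its components by a finite set of lattice embeddings, whose size was left open \cite{Be1}. In \cite{Be2} he adapted Ohashi's method \cite{Oh} to bound the number $n(X)$ of isomorphism classes of Enriques quotients of $X$. His upper bound is attained for general $X$, but to evaluate it one must enumerate a genus of lattices separately for each $p$ and $\sigma$. He did this by computer for some $p\leq17$. Similar enumerations over $\mathbb C$ are in \cite{SV}, and a mass formula for superspecial points of orthogonal Shimura varieties is in \cite{Wa}.

Since an Enriques surface usually has infinitely many automorphisms, we need a substitute for the weight $1/|\Aut|$. Let $\Gamma=U\oplus E_8(-1)$ and fix an open Weyl chamber $\Delta\subset\Gamma\otimes\mathbb R$.

\begin{definition*}
A \emph{marking} of an Enriques surface $Y$ is an isometry $\gamma\colon\Gamma\to\mathrm{Num}(Y)$ that maps $\Delta$ into the ample cone. The \emph{weight} of $Y$ is $w(Y)=\sum 1/|\Aut(Y,\gamma)|$, summed over the $\Aut(Y)$-orbits of markings.
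\end{definition*}

Thus $w(Y)$ is the volume of the nef cone modulo $\Aut(Y)$, measured in chambers, divided by the number of numerically trivial automorphisms. These volumes were studied in \cite{BS} and \cite{BG}.

Fix $\sigma$, and let $\delta$ be a positive integer. We put $S(m,\delta)=0$ for $m<2\sigma$. For $m\geq2\sigma$ and $p\nmid\delta$ we put
\begin{align*}
S(2s+1,\delta)=S(2s+1)&=p^{\sigma(\sigma-1)}\prod_{i=s-\sigma+1}^{s}(p^{2i}-1),\\
S(2s,\delta)&=p^{\sigma(\sigma-1)}(p^s-\varepsilon)(p^{s-\sigma}-\varepsilon)\prod_{i=s-\sigma+1}^{s-1}(p^{2i}-1),
\end{align*}
where $\varepsilon$ is the Legendre symbol of $(-1)^s\delta$. We write $G_X$ for the symmetry group of the period of $X$ (Section \ref{pre}). It has order $p+1$ if $\sigma=1$, and order $2$ for general $X$ if $\sigma\geq2$.

\begin{theorem*}[Theorem \ref{massthm}]
For every $p\geq3$ and every supersingular K3 surface $X$ of Artin invariant $\sigma\leq5$, the Enriques quotients $Y$ of $X$ satisfy
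\[
\sum_Y w(Y)=\frac{527}{|G_X|}\,F_\sigma(p),\qquad F_\sigma(p)=\sum_{j=0}^{10}(-1)^jc_j\,S(12-j,1),
\]
where $(c_0,\dots,c_{10})=(1,4,10,20,35,56,84,120,165,60,6)$.
\end{theorem*}

Theorem \ref{class} is an exact formula for $n(X)$ with finitely many universal constants. Its leading terms are given by
\begin{align*}
P_\sigma(p)={}&S(12,1)+120\,S(11)+5090\,S(10,1)-456\,S(10,2)+1760\,S(10,3)\\
&+199080\,S(9)+1032495\,S(8,1)+1103520\,S(8,2)\\
&+1840000\,S(8,3)+365568\,S(8,5)-334080\,S(8,6).
\end{align*}
This expression is asymptotic to $p^{11\sigma}$.

\begin{theorem*}[Theorem \ref{explicit}]
Let $X$ have Artin invariant $\sigma\leq5$ and let $p\geq15-2\sigma$. Then
\[
n(X)=\frac{P_\sigma(p)+O(p^{6\sigma})}{89181388800\cdot|G_X|}
\]
with an absolute implied constant. The error term is zero if $\sigma\geq4$ and $|G_X|=2$.
\end{theorem*}

The case $\sigma=5$ is the generic one. So for $p\geq5$ we obtain the exact number of Enriques surfaces that share the K3 cover of a general supersingular Enriques surface. At the other end of the stratification we find the following.

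\begin{corollary*}[Corollary \ref{ssp}]
For $p\geq13$ the number of superspecial Enriques surfaces is a polynomial in $p$ on each residue class modulo a fixed integer. It equals
\[
\frac{(p-1)(p+5)(p+7)(p+9)(p+11)^2(p+13)^2(p+15)(p+17)(p+19)}{89181388800\;p}+O(p^5).
\]
\end{corollary*}

We do not evaluate all the constants of Theorem \ref{class}. For $\sigma\leq3$, or for $|G_X|>2$, the unweighted count is therefore explicit only up to the stated error.

The proofs use Ogus' Torelli theorem and a device of Allcock \cite{Al} to replace Enriques surfaces by odd definite lattices of rank $12$ without vectors of norm $1$. Such vectors split off, so they can be excluded exactly. We then follow Eichler and write a class number as the mass of lattices equipped with an automorphism. The use of root sublattices in the last step is close to King's method \cite{Ki}.

In characteristic $2$ a supersingular K3 surface can have infinitely many Enriques quotients (see \cite{Be2}), and we do not consider this case.

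\section{Prerequisites and notation}\label{pre}
\subsection{Lattices}
Lattices are integral and non-degenerate, but may be odd. We write $L_\ell=L\otimes\Z_\ell$. The discriminant group $A_L=L^\vee/L$ carries a bilinear form $b_L$, and $\tO(L)$ is the kernel of $O(L)\to O(A_L)$. We use Nikulin's description of overlattices by gluing \cite{Ni}. The \emph{mass} of a groupoid is the sum of $1/|\Aut(x)|$ over its isomorphism classes.

We have $O(\Gamma)=\pm W(\Gamma)$, and the Weyl group $W(\Gamma)$ is generated by the reflections in the walls of $\Delta$. The group $O(\Gamma)$ surjects onto the orthogonal group $O^+_{10}(\F_2)$ of the discriminant quadratic form of $\Gamma(2)$, which has order $2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$ \cite{BP}.

\subsection{Supersingular K3 surfaces}
Throughout, $X$ is a supersingular K3 surface over $k$ of Artin invariant $\sigma\leq5$, and $N=\mathrm{NS}(X)$. This is an even lattice of signature $(1,21)$. The group $A_N$ is a $2\sigma$-dimensional $\F_p$-vector space whose form is \emph{non-neutral}: it has no isotropic subspace of dimension $\sigma$. These properties determine $N$ \cite[\S1]{RS}, and $O(N)\to O(A_N)$ is surjective \cite[Theorem 1.14.2]{Ni}. We write $V$ for $A_N$ with the form $-2b_N$, which is also non-neutral.

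Let $G_X\subset O(V)$ be the stabiliser of the characteristic subspace of $X$, and let $O_X$ be its preimage in $O(N)$. By \cite[Theorem 3.21]{Og1} and its proof, $G_X$ is cyclic of order dividing $p^\sigma+1$ and contains $-1$. The eigenvalues of an element of $G_X$ have the form $z,z^p,\dots,z^{p^{2\sigma-1}}$. For $\sigma=1$ the surface $X$ is unique.

\begin{theorem}[{\cite[Theorem II]{Og2}; for $p=3$, \cite[\S5.1]{BL}}]\label{torelli}
The group $\Aut(X)$ maps isomorphically onto the stabiliser of the ample cone in $O_X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{Ja1}, see also \cite[\S3]{Be2}}]\label{jang}
Sending an involution $\iota$ to the pullback of $\mathrm{Num}(X/\iota)$ is a bijection from the free involutions of $X$ to the primitive sublattices $M\cong\Gamma(2)$ of $N$ that contain an ample class and have no $(-2)$-vector in $M^\perp$.
\end{theorem}

\section{Auxiliary genera and their masses}
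In this section we separate the contribution of $p$ to a mass from that of the other primes.

Let $\g$ be a genus of signature $(m-2,2)$ and determinant $\delta$. Let $M_\ell(\g)$ be the local mass of Conway and Sloane \cite{CS}, and let $s_j$ be the volume of the unit sphere in $\mathbb R^j$. We set
\begin{equation}\label{cs}
\mu(\g)=2\prod_{j=1}^m\frac2{s_j}\prod_\ell 2M_\ell(\g).
\end{equation}
For a positive definite genus of rank $m\geq2$, the same expression is its mass \cite{CS}.

Suppose $p\nmid\delta$. Let $\g^\sigma$ be the groupoid of pairs $(C,\alpha)$, where $C$ is a positive definite lattice that has the localisations of $\g$ at all $\ell\neq p$, and $\alpha$ is an isometry from the $p$-part of $A_C$ to $V$.

\begin{lemma}\label{genus}
Every positive definite lattice $C$ for which the $p$-part of $A_C$ is isometric to $V$ occurs in $\g^\sigma$ for exactly one $\g$. Moreover $\mass(\g^\sigma)=\mu(\g)\,S(m,\delta)$.
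\end{lemma}
\begin{proof}
Such a lattice has $C_p=C_0\oplus C_1(p)$, with $C_0$, $C_1$ unimodular and $C_1$ non-neutral of rank $2\sigma$. Since $C_1/p$ is non-zero in the Witt group of $\F_p$, the space $C_p\otimes\Q_p$ contains no unimodular lattice of full rank. Its Hasse invariant is therefore opposite to that of a unimodular lattice with the same rank and determinant class. The real spaces of signatures $(m,0)$ and $(m-2,2)$ also have the same determinant and opposite Hasse invariants.

Changing both places preserves the product formula. This proves the first claim. It also shows that the lattices of $\g^\sigma$ form one genus if a lattice $C_0\oplus C_1(p)$ of determinant $\delta p^{2\sigma}$ exists. This happens exactly when $V$, viewed as a quadratic space over $\F_p$, embeds in the $m$-dimensional space $H$ of determinant $\delta$.

The expressions \eqref{cs} for $C$ and for $\g$ differ only at $p$. There a Jordan constituent $J$ of rank $j$ contributes $p^{j(j-1)/2}/|O(J/p)|$, and the cross term for $C$ is $p^{\sigma(m-2\sigma)}$. Counting the choices of $\alpha$, we get
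\[
\frac{\mass(\g^\sigma)}{\mu(\g)}=p^{-\sigma(m-2\sigma)}\frac{|O(H)|}{|O(C_0/p)|}.
\]
By the orders of the finite orthogonal groups this is $S(m,\delta)$. If $V$ does not embed in $H$, then $\g^\sigma$ is empty and $S(m,\delta)=0$.
\end{proof}

For computations we write $\mu(\g)=Z_m\prod_{\ell\mid2\delta}\lambda_\ell$, where
\begin{align*}
Z_m&=2\prod_{j=1}^m\frac2{s_j}\prod_{1\leq i<m/2}\zeta(2i)\cdot\bigl[\mathrm L(m/2,\chi_D)\bigr],\\
\lambda_\ell&=2M_\ell(\g)\prod_{1\leq i<m/2}(1-\ell^{-2i})\cdot\bigl[1-\chi_D(\ell)\ell^{-m/2}\bigr].
\end{align*}
The factors in brackets are present only for even $m$, and then $D$ is the discriminant of the field generated by a square root of $(-1)^{m/2}\delta$.

\begin{definition}
For $n\leq12$ let $\CL_n$ be the groupoid of pairs $(L,\alpha)$, where $L$ is positive definite of rank $n$ and $\alpha\colon A_L\to V$ is an isometry. For $n=12$ we also require $L$ to be odd. Let $\CL\subset\CL_{12}$ consist of the pairs for which $L$ has no vector of norm $1$. The group $O(V)$ acts on these groupoids through $\alpha$.
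\end{definition}

\begin{lemma}\label{unimod}
We have $\mass(\CL_n)=\mu_nS(n,1)$ for $2\leq n\leq12$, where $\mu_2^{-1},\dots,\mu_{12}^{-1}$ are
\begin{gather*}
8,\quad16,\quad1152/11,\quad2304,\quad46080,\quad829440,\quad13271040,\\
185794560,\quad2229534720,\quad22295347200,\quad178362777600.
\end{gather*}
\end{lemma}
\begin{proof}
The genera $\g$ that occur are those of the odd unimodular lattices $I_{n-2,2}$ and, for $n=4$, that of $U\oplus U$. The latter has $\lambda_2=2^{-4}$. The lattice $I_{n-2,2}$ has octane value $n-4$ in the sense of \cite{CS}. Hence $4\lambda_2$ is
\[
\begin{cases}
1&n=2,6,10,\\
1\pm2^{(1-n)/2}&\text{with $+$ for $n=3,5,11$ and $-$ for $n=7,9$},\\
(1\pm2^{1-n/2})(1-2^{-n/2})&\text{with $+$ for $n=4,12$ and $-$ for $n=8$}.
\end{cases}
\]
Now apply Lemma \ref{genus}.
\end{proof}

From now on we write $\mu=\mu_{12}=(2^{22}\cdot3^5\cdot5^2\cdot7)^{-1}$.

\section{From Enriques surfaces to lattices of rank twelve}
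Let $\CE$ be the set of primitive embeddings $\gamma\colon\Gamma(2)\to N$ with no $(-2)$-vector in the orthogonal complement. The second part of the next proposition follows the argument of \cite{Oh} and \cite{Be2}.

\begin{proposition}\label{orbits}
We have $\sum_Yw(Y)=2\,\mass[O_X\backslash\CE]$ and $n(X)=|O_X\backslash\CE/O(\Gamma)|$.
\end{proposition}
\begin{proof}
Let $\gamma\in\CE$. Write $x\in N$ as $x_++x_-$, with $x_+\in\gamma(\Gamma)\otimes\Q$ and $x_-$ orthogonal to $\gamma(\Gamma)$. Then $2x_+\in\gamma(\Gamma)$, so $\iota(x)=x_+-x_-$ is an isometry of $N$.

Let $r$ be a $(-2)$-vector of $N$ orthogonal to a positive vector of $\gamma(\Gamma)\otimes\mathbb R$, and write $r_+=\gamma(v)/2$. Then $v\neq0$, so $v^2<0$. As $r_-^2=-2-v^2/2\leq0$, we have $v^2\in\{-2,-4\}$. If $v^2=-4$, then $r_-=0$ and $r\in\gamma(\Gamma)$. This is impossible, since all norms in $\Gamma(2)$ are divisible by $4$. So $v$ is a root of $\Gamma$. It follows that $r\cdot\iota(r)=0$, and the corresponding reflections satisfy
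\begin{equation}\label{refl}
s_rs_{\iota(r)}\circ\gamma=\gamma\circ s_v.
\end{equation}

In particular $\gamma(\Delta)$ lies in a single Weyl chamber of $N$. Let $\CE^+\subset\CE$ be the subset where this chamber is the ample cone. The subgroup $\pm W(N)$ of $O_X$ is transitive on chambers. By Theorem \ref{torelli}, the groupoids $[O_X\backslash\CE]$ and $[\Aut(X)\backslash\CE^+]$ are therefore equivalent. By Theorem \ref{jang}, an element of $\CE^+$ is a free involution together with a marking of the quotient. An isomorphism between two quotients has exactly two lifts to $X$. This gives the first formula.

We have also attached to each $\gamma\in\CE$ an isomorphism class $Y(\gamma)$ of quotients, which depends only on $O_X\gamma$. Two markings of one surface differ by an element of $O(\Gamma)$. So it remains to show that $Y(\gamma\circ h)=Y(\gamma)$ for $h\in O(\Gamma)$. This is clear for $h=-1$. We may thus assume that $\gamma\in\CE^+$ and that $h=s_v$ is the reflection in a wall of $\Delta$.

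If $\gamma\circ s_v\in\CE^+$, it is another marking of the same quotient. Otherwise a root $r$ of $N$ separates $\gamma(\Delta)$ from $\gamma(s_v\Delta)$. Then $r$ is orthogonal to their common wall, so $r_+=\pm\gamma(v)/2$, and $\gamma\circ s_v\in O_X\gamma$ by \eqref{refl}.
\end{proof}

\begin{proposition}\label{lattices}
We have $\mass[\tO(N)\backslash\CE]=|O^+_{10}(\F_2)|\cdot\mass(\CL)$. There is an $O(V)$-equivariant bijection from $\tO(N)\backslash\CE/O(\Gamma)$ to the set of isomorphism classes of $\CL$.
\end{proposition}
\begin{proof}
Let $P$ be the orthogonal complement of $\gamma(\Gamma)$, with the sign of the form reversed. Recall that $N$ is unique in its genus and that $O(N)\to O(V)$ is surjective. By gluing, $[\tO(N)\backslash\CE]$ is thus equivalent to the groupoid of triples $(P,\varphi,\alpha)$ of the following kind:
\begin{itemize}
\item $P$ is even and positive definite of rank $12$ and determinant $2^{10}p^{2\sigma}$, and has no vector of norm $2$;
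\item $\varphi$ is an isometry of quadratic forms from $A_{\Gamma(2)}$ to the $2$-part of $A_P$;
\item $\alpha$ is an isometry from the $p$-part of $(A_P,2b_P)$ to $V$.
\end{itemize}
For given $P$ there are $|O^+_{10}(\F_2)|$ choices of $\varphi$, and $O(\Gamma)$ permutes them transitively. So it suffices to identify the groupoid of pairs $(P,\alpha)$ with $\CL$. We do this as in \cite{Al}.

The discriminant form shows that $P_2$ is the sum of $U(2)^5$ and an even unimodular plane. Since $p^{2\sigma}$ is a square, this plane is $U$. Now double the form on $P\otimes\Q$. The lattice $P_2^\vee$ then becomes $U(2)\oplus U^5$, and its dual for the new form is $\frac12P_2$. The quotient $\frac12P_2/P_2^\vee$ has order $4$. Exactly one of its classes consists of vectors of odd norm, and the others consist of vectors of even norm. Adjoining the odd class to $P_2^\vee$ gives an odd unimodular lattice $L_2\cong I_{1,1}\oplus U^5$, whose even sublattice is $P_2^\vee$.

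Put $L_\ell=P_\ell$ for odd $\ell$, with the doubled form. This defines an object $(L,\alpha)$ of $\CL_{12}$. The map $r\mapsto r/2$ is a bijection from the vectors of norm $2$ in $P$ to the vectors of norm $1$ in $L$.

Conversely, let $(L,\alpha)\in\CL_{12}$. By Lemma \ref{genus} we have $L_2\cong I_{10,2}\otimes\Z_2\cong I_{1,1}\oplus U^5$. We recover $P_2$ as twice the dual of the even sublattice of $L_2$, with the form halved. The two constructions are functorial and mutually inverse.
\end{proof}

\section{The mass formula}
\begin{theorem}\label{massthm}
We have $\sum_Yw(Y)=527\,F_\sigma(p)/|G_X|$.
\end{theorem}
\begin{proof}
The vectors of norm $1$ in a positive definite lattice $L$ form $u$ mutually orthogonal pairs $\pm x$, for some $u\geq0$. So $L$ has $2^jj!\binom uj$ orthonormal $j$-tuples. Such a tuple spans an orthogonal summand. Hence the objects of $\CL_{12}$ equipped with an orthonormal $j$-tuple form a groupoid equivalent to $\CL_{12-j}$. The sum $\sum_j(-1)^j\binom uj$ is $1$ for $u=0$ and $0$ otherwise. Lemma \ref{unimod} now gives
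\[
\mass(\CL)=\sum_{j=0}^{10}\frac{(-1)^j}{2^jj!}\,\mu_{12-j}\,S(12-j,1)=\mu F_\sigma(p).
\]
The group $\tO(N)$ has index $|G_X|$ in $O_X$, and $2\mu\,|O^+_{10}(\F_2)|=17\cdot31=527$. The theorem follows from Propositions \ref{orbits} and \ref{lattices}.
\end{proof}

In \cite[\S6]{Be1} the $(\sigma-1)$-dimensional components of the period space for Artin invariant at most $\sigma$ are indexed by $R_\sigma=O(N)\backslash\CE$. The same proof counts them with their natural weights.

\begin{corollary}
Let $O(N,\gamma)$ be the stabiliser of $\gamma$ in $O(N)$. Then
\[
\sum_{\gamma\in R_\sigma}\frac1{|O(N,\gamma)|}=\frac{527\,F_\sigma(p)}{2\,|O(V)|}.
\]
\end{corollary}

\begin{remark}
For $p=3$ and $\sigma=1$ we find $\sum_Yw(Y)=7512912$, while there are only two surfaces \cite{Be2}. The period of a marked surface, which is a point of $O_X\backslash\CE$, therefore depends on the marking, contrary to what is stated in \cite[\S7]{Be1}. We do not use that section.
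\end{remark}

\section{The class number formula}
In the rest of the article we assume $p\geq15-2\sigma$.

Let $d\geq3$ divide $p^\sigma+1$. Then $p$ has even order $2f$ modulo $d$, and $t=\sigma/f$ is odd. With $q=p^f$ we put $T_d(m)=0$ for $m<t$, and otherwise
\[
T_d(m)=q^{-t(m-t)}\frac{|U_m(q)|}{|U_{m-t}(q)|}=q^{t(t-1)/2}\prod_{i=m-t+1}^m\bigl(q^i-(-1)^i\bigr).
\]

\begin{theorem}\label{class}
There are rational numbers $a(m,\delta)$, for $m\leq12$ and squarefree $\delta$, and $b(d,m)$, for $m\phi(d)\leq12$, with the following properties. They are independent of $p$, $\sigma$ and $X$, only finitely many are non-zero, and
\[
|G_X|\cdot n(X)=2\mu\sum_{m,\delta}a(m,\delta)S(m,\delta)+\sum_{\substack{d\,\mid\,|G_X|\\ d\geq3}}\phi(d)\sum_mb(d,m)T_d(m).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: Lattices with an automorphism.} By Propositions \ref{orbits} and \ref{lattices}, $n(X)$ is the number of $G_X$-orbits on the isomorphism classes of $\CL$. For $z\in G_X$ let $h_n(z)$ be the number of classes of $\CL_n$ fixed by $z$. The group $\tO(L)$ is transitive on the vectors of norm $1$ in $L$. So $L'\mapsto\Z\oplus L'$ is an equivariant bijection from the classes of $\CL_{11}$ to the classes of $\CL_{12}$ outside $\CL$. Burnside's lemma gives
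\begin{equation}\label{burnside}
|G_X|\cdot n(X)=\sum_{z\in G_X}\bigl(h_{12}(z)-h_{11}(z)\bigr).
\end{equation}
If $z$ fixes the class of $(L,\alpha)$, the isometries $g$ of $L$ that induce $z$ form a coset of $\tO(L)=\Aut(L,\alpha)$. Hence $h_n(z)$ is the mass of the groupoid of such triples $(L,\alpha,g)$. Clearly $h_n(-1)=h_n(1)$.

\emph{Step 2: Splitting $L$.} Let $d$ be the order of $z$ and $\Phi_d$ the cyclotomic polynomial. Put $C=\ker\Phi_d(g)\subset L$ and $\Lambda=C^\perp$. Since $\Phi_d(z)=0$ on $V$, we have $\Phi_d(g)L^\vee\subset\Lambda$. Orthogonal projection maps $L^\vee$ onto $\Lambda^\vee$. Therefore
\begin{equation}\label{cond}
\Phi_d(g)\text{ is injective on }\Lambda\quad\text{and}\quad\Phi_d(g)\Lambda^\vee\subset\Lambda.
\end{equation}
In particular $\det\Lambda$ divides $\det\Phi_d(g|_\Lambda)$. So the set $\CP_d$ of classes of positive definite pairs $(\Lambda,g)$ of rank at most $12$ that satisfy \eqref{cond} is finite. It does not depend on $p$.

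The order of $g$ is prime to $p$. Otherwise a power $g'$ of $g$ has order $p$, and $g'$ lies in $\tO(L)$. Apply the previous paragraph to $g'$, with $d=1$. We get a sublattice of rank $s(p-1)>0$ whose determinant divides $p^s$. Its Gram matrix has rank at least $p-2$ modulo $p$. But the Gram matrix of $L$ has rank $n-2\sigma<p-2$ modulo $p$, a contradiction.

It follows that $\det\Lambda$ is prime to $p$, so that $L_p=\Lambda_p\oplus C_p$ and $\rk\Lambda\leq n-2\sigma$. Conversely, a pair in $\CP_d$ of rank at most $n-2\sigma<p-1$ has no isometry of order $p$, so its determinant is prime to $p$. The triple $(L,\alpha,g)$ is thus equivalent to the following data:
\begin{itemize}
\item a pair $(\Lambda,g)\in\CP_d$ of rank at most $n-2\sigma$;
\item a positive definite lattice $C$ of rank $n-\rk\Lambda$, with an isometry killed by $\Phi_d$;
\item an equivariant isometry $\alpha$ from the $p$-part of $A_C$ to $V$;
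\item an equivariant anti-isometry $\psi$ from $A_\Lambda$ to the prime-to-$p$ part of $A_C$.
\end{itemize}
For $n=12$ we only admit those $\psi$ for which the glued lattice is odd. The number of admissible $\psi$ depends only on $(\Lambda,g)$ and on the localisations of $(C,g)$ away from $p$.

\emph{Step 3: The case $d=1$.} Let $e(\Lambda)$ be the number of elements of $\tO(\Lambda)$ without non-zero fixed vectors. Put
\[
\nu_n(\Lambda)=\sum_\g\#\{\text{admissible }\psi\}\cdot\mu(\g),
\]
where $\g$ runs over the genera of signature $(n-\rk\Lambda-2,2)$ with discriminant form $-b_\Lambda$. By Step 2 and Lemma \ref{genus},
\begin{equation}\label{hone}
h_n(1)=\sum_\Lambda\frac{e(\Lambda)}{|O(\Lambda)|}\,\nu_n(\Lambda)\,S(n-\rk\Lambda,\det\Lambda).
\end{equation}
This is a finite sum whose coefficients do not depend on $p$ or $\sigma$. The value $S(m,\delta)$ depends only on the square class of $\delta$. Collecting terms in $h_{12}(1)-h_{11}(1)$ defines $\mu\,a(m,\delta)$.

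\emph{Step 4: The case $d\geq3$.} Let $E$ be the $d$-th cyclotomic field and $E^+$ its maximal real subfield. The form on $C$ is the trace of a totally positive hermitian form over $E$, of some rank $m$ with $m\phi(d)\leq12$. The eigenvalues of $z$ are conjugate under Frobenius. Hence $V$ is a vector space of dimension $t$ over the residue field $\F_{q^2}$ of a single prime of $E$. This prime lies over a prime $\mathfrak p$ of $E^+$ that is inert in $E$, since $q\equiv-1\pmod d$.

At $\mathfrak p$, the hermitian lattice $C$ is $C_0\oplus C_1(p)$, with $C_0$ and $C_1$ unimodular of ranks $m-t$ and $t$. At all other primes not dividing $2d\det\Lambda$ it is unimodular. These localisations are unique up to isometry. At the primes dividing $2d\det\Lambda$ the discriminant group is prescribed by $\Lambda$, so there are finitely many possibilities. We call them \emph{types}. They do not depend on $p$.

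A totally positive hermitian lattice with given localisations exists if and only if its local determinant is a non-norm at an even number of primes. At $\mathfrak p$ the determinant is always a non-norm, because $t$ is odd. So for $m\geq t$ the set of types that occur is independent of $p$, $\sigma$ and $z$, and each such type gives one genus.

The mass of this genus is an Euler product \cite[Theorem 7.3 and \S10]{GY}. The stabiliser of $C$ at $\mathfrak p$ has reductive quotient $U_{m-t}\times U_t$, and the Euler factor at $\mathfrak p$ is that of a unimodular lattice multiplied by
\[
q^{-t(m-t)}\frac{|U_m(q)|}{|U_{m-t}(q)|\,|U_t(q)|}.
\]
With the unimodular factor in its place, the Euler product depends only on the type. There are $|U_t(q)|$ choices of $\alpha$. Summing over $\CP_d$, over the types and over $\psi$, we obtain $h_{12}(z)-h_{11}(z)=\sum_mb(d,m)T_d(m)$ with universal constants $b(d,m)$.

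All the constants can be taken to be rational, because masses are rational. The cyclic group $G_X$ has $\phi(d)$ elements of order $d$, so the theorem follows from \eqref{burnside}.
\end{proof}

\section{The leading constants}
We now compute $a(m,\delta)$ for $m\geq8$. Only lattices $\Lambda$ of rank at most $4$ contribute.

\begin{lemma}\label{roots}
Let $\Lambda$ be positive definite of rank at most $4$, with $e(\Lambda)\neq0$. Then $\Lambda=\Z^j\oplus R$ for a root lattice $R$. Moreover $e(\Lambda)=(2j-1)!!\;e(R)$, and $e(R)$ is the product of the exponents of $R$.
\end{lemma}
\begin{proof}
Let $W\subset\tO(\Lambda)$ be generated by the reflections in vectors of norm $1$ and $2$. If $W\neq\tO(\Lambda)$, some $g\neq1$ in $\tO(\Lambda)$ preserves a chamber of $W$, and so fixes an interior point of it. Then the orthogonal complement $\Lambda'$ of the fixed lattice of $g$ has no vector of norm $1$ or $2$. On the other hand, the proof of \eqref{cond} gives
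\[
\det\Lambda'\leq\det(1-g|_{\Lambda'})\leq2^{\rk\Lambda'}.
\]
Hermite's constant is at most $\sqrt2$ in rank at most $4$. So $\Lambda'$ has minimum at most $2\sqrt2<3$, a contradiction. Hence $\tO(\Lambda)=W$.

Write $\Lambda=\Z^j\oplus\Lambda_0$, where $\Lambda_0$ has no vector of norm $1$. Since $e(\Lambda)\neq0$, the roots of $\Lambda_0$ span a sublattice $R$ of finite index. Every class of $R^\vee/R$ contains a vector of norm at most $\frac12\rk R\leq2$. Therefore $\Lambda_0=R$. Finally, the number of elements of a finite reflection group without non-zero fixed vectors is the product of its exponents \cite{So}.
\end{proof}

We have $\nu_n(\Z^j\oplus R)=\nu_{n-j}(R)$, and $e(\Z^j)/|O(\Z^j)|$ is the coefficient of $x^j$ in $(1-x)^{-1/2}$. Passing to $h_{12}(1)-h_{11}(1)$ multiplies this series by $1-x$. For $m\geq8$, formula \eqref{hone} thus gives
\begin{equation}\label{coeff}
a(m,\delta)=\sum_{j,R}\kappa_j\,\frac{e(R)}{|O(R)|}\,\frac{\nu_{12-j}(R)}\mu,\qquad(\kappa_j)=\Bigl(1,-\frac12,-\frac18,-\frac1{16},-\frac5{128}\Bigr).
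\end{equation}
The sum runs over the pairs with $j+\rk R=12-m$ and $\det R\in\delta\,\Q^{\times2}$. For $R=0$ we have $\nu_n(0)=\mu_n$.

\begin{proposition}\label{table}
The remaining quantities in \eqref{coeff} are as follows. Here $\ell$ is the odd prime dividing $\det R$, if there is one, and $\nu_{12}(4A_1)$ is the sum of its two rows.
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|c|r|r|r|c|c|r}
R&e/|O|&n&D&\#\psi&\lambda_2&\lambda_\ell&\nu_n(R)/\mu\\\hline
A_1&1/2&12&&1&1023/128&&248\\
&&11&-8&1&2^{5/2}&&1824\\
&&10&&1&255/64&&16320\\
&&9&8&1&2^{3/2}&&168960\\\hline
2A_1&1/8&12&-4&2&255/4&&40800\\
&&11&&2&255/8&&261120\\
&&10&1&2&945/64&&1935360\\
A_2&1/6&12&-3&2&495/2048&3^{9/2}/2&10560\\
&&11&&2&15/64&41&78720\\
&&10&12&2&1/4&3^{7/2}/2&706560\\\hline
3A_1&1/48&12&&6&5355/32&&4112640\\
&&11&8&6&21\cdot2^{3/2}&&21288960\\
A_1+A_2&1/12&12&&2&255/64&40&1305600\\
&&11&24&2&2^{3/2}&3^{7/2}/2&8017920\\
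A_3&1/8&12&&2&1785/64&&228480\\
&&11&1&2&105/8&&1720320\\\hline
4A_1,\ \g\text{ odd}&1/384&12&1&48&4725/64&&232243200\\
4A_1,\ \g\text{ even}&1/384&12&1&24&315/128&&3870720\\
2A_1+A_2&1/48&12&12&4&63/4&3^{7/2}/2&89026560\\
2A_2&1/72&12&1&8&135/512&260&35942400\\
A_1+A_3&1/16&12&8&2&63\cdot2^{3/2}&&21288960\\
A_4&1/10&12&5&2&119/512&5^{7/2}/2&3655680\\
D_4&5/128&12&1&6&945/256&&1451520
\end{array}
\]
\end{proposition}
\begin{proof}
A genus is determined by its signature, its parity and its discriminant form, where the latter is taken to be bilinear in the odd case and quadratic in the even case \cite[Corollaries 1.16.3 and 1.9.4]{Ni}. So in each case there is one odd genus $\g$, namely that of an odd orthogonal complement of $R$ in $I_{n-2,2}$. For it all $|O(b_R)|$ gluings are admissible.

Suppose that $\g$ is even and that $\psi$ is admissible. Since $9\leq n\leq12$, the glued lattice is $I_{n-2,2}$. Its parity $x\mapsto x^2\bmod2$ factors through $R^\vee/R$. So it has a characteristic vector $c\in R\cap2R^\vee$ with $c\notin2R$, and $c^2\equiv n-4\pmod8$. Modulo $8$, a non-zero component of $c$ in $R/2R$ contributes $2$ to $c^2$ for $A_1$, and $4$ for $A_3$ or $D_4$. For $A_2$ and $A_4$ there is no such component. As $\rk R\leq n-8$, this leaves only $R=4A_1$ and $n=12$. In that case $\g$ is the genus of the complement of $4A_1$ in $U^2\oplus E_8$. Of the $48$ gluings, $24$ respect the quadratic forms and the other $24$ are admissible.

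The factors $\lambda_2$ and $\lambda_\ell$ are read off from the Jordan decompositions by the rules of \cite{CS}. For example, let $R=2A_1$ and $n=12$. At $2$ there are two odd constituents, of scales $1$ and $2$ and of ranks $8$ and $2$. Both are bound, of species $7$ and $1$. There are two bound constituents of rank zero, the cross term is $2^8$, and the type factor is $2$. So
\[
\lambda_2=(1-2^{-8})\cdot\tfrac12\cdot\tfrac14\cdot2^8\cdot2=255/4.
\]

The last column is $\#\psi\cdot\lambda_2\lambda_\ell\,Z_m/\mu$ with $m=n-\rk R$, where
\[
\frac{Z_{11}}\mu=\frac{2^{10}}{33},\qquad
\frac{Z_{10}}\mu=\frac{2^{16}\,|B_{5,\chi_D}|}{5\,|D|^{9/2}},\qquad
\frac{Z_9}\mu=2^{12},\qquad
\frac{Z_8}\mu=\frac{30\cdot2^{16}\,|B_{4,\chi_D}|}{D^{7/2}}.
\]
The generalised Bernoulli numbers are $|B_{5,\chi_D}|=\frac{10}3,\frac{25}2,285$ for $D=-3,-4,-8$, and $|B_{4,\chi_D}|=\frac1{30},8,44,184,2088$ for $D=1,5,8,12,24$.
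\end{proof}

\begin{theorem}\label{explicit}
We have $|G_X|\cdot n(X)=2\mu\,P_\sigma(p)+O(p^{6\sigma})$. If $\sigma\geq4$ and $|G_X|=2$, then $n(X)=\mu\,P_\sigma(p)$.
\end{theorem}
\begin{proof}
We insert Proposition \ref{table} into \eqref{coeff}. For odd $m$ we sum over $\delta$, since $S(m)$ does not depend on it. This gives $a(12,1)=1$ and
\begin{align*}
a(11)&=-4+124=120,\\
a(10,1)&=-10+5100=5090,\qquad a(10,2)=-456,\qquad a(10,3)=1760,\\
a(9)&=-60-1020-16320-6560+85680+108800+28560=199080,\\
a(8,1)&=-525-30240-107520+614880+499200+56700=1032495,\\
a(8,2)&=-5280-221760+1330560=1103520,\\
a(8,3)&=-14720+1854720=1840000,\\
a(8,5)&=365568,\qquad a(8,6)=-334080.
\end{align*}
These are the coefficients of $P_\sigma(p)$. The other terms of Theorem \ref{class} are multiples of $S(m,\delta)=O(p^{\sigma(m-1)})$ with $m\leq7$, and of $T_d(m)=O(p^{\sigma m})$ with $m\leq6$. The former vanish if $\sigma\geq4$, and the latter are absent if $|G_X|=2$.
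\end{proof}

\begin{corollary}\label{ssp}
Let $\sigma=1$ and $p\geq13$. Then $n(X)$ is a polynomial in $p$ on each residue class modulo a fixed integer, and
\[
n(X)=2\mu\,\frac{p-1}p\prod_\beta(p+\beta)+O(p^5),
\]
where $\beta$ runs through $5,7,9,11,11,13,13,15,17,19$.
\end{corollary}
\begin{proof}
We have $|G_X|=p+1$. The finitely many Legendre symbols and conditions $d\mid p+1$ in Theorem \ref{class} are periodic in $p$. Once they are fixed, $S(m,\delta)$ and $T_d(m)=p^m-(-1)^m$ are polynomials in $p$ divisible by $p+1$. This proves the first claim. For the second we use Theorem \ref{explicit}, the estimate $S(m,\delta)=p^{m-1}+O(p^6)$, and the expansion
\[
(1-x^2)\prod_\beta(1+\beta x)=1+120x+6394x^2+199080x^3+4007503x^4+O(x^5).
\]
Its coefficients are the sums $\sum_\delta a(m,\delta)$ for $m=12,\dots,8$.
\end{proof}

\begin{remark}
The numbers $\beta-1$, together with one more $8$, are the weights of Vinberg's free algebra of automorphic forms for $I_{10,2}$ \cite{Vi}. Their product is $89181388800$. We observe this, but do not use it.
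\end{remark}

\begin{remark}
For $|G_X|=2$, Theorem \ref{explicit} gives
\begin{align*}
n(X)&=340896817463046\cdot5^{18}=1.300418157\ldots\cdot10^{27}&&(p=5,\ \sigma=5),\\
n(X)&=45531262860\cdot981217\cdot7^{11}=8.833914675\ldots\cdot10^{25}&&(p=7,\ \sigma=4).
\end{align*}
The ten leading digits shown agree with the values found by computer enumeration in \cite{Be2}. The trailing digits printed there appear to be affected by rounding.
\end{remark}

\section*{Notation and list of symbols}
\noindent
\begin{tabular}{ll}
$n(X)$, $w(Y)$&number of Enriques quotients of $X$; weight of $Y$\\
$V$, $G_X$&rescaled discriminant form of $\mathrm{NS}(X)$; symmetries of the period\\
$\CE$&embeddings of $\Gamma(2)$ without $(-2)$-vectors in the complement\\
$\CL_n$&positive definite lattices of rank $n$ with discriminant form $V$\\
$\CL$&objects of $\CL_{12}$ without vectors of norm $1$\\
$S(m,\delta)$, $T_d(m)$&orthogonal and unitary local factors at $p$\\
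$\mu$&the constant $1/178362777600$
\end{tabular}

\begin{thebibliography}{Og2}
\bibitem[Al]{Al} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).
\bibitem[BP]{BP} W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983).
\bibitem[Be1]{Be1} K. Behrens, \emph{The moduli space of marked supersingular Enriques surfaces}, arXiv:2001.09041.
\bibitem[Be2]{Be2} K. Behrens, \emph{On the number of Enriques quotients for supersingular K3 surfaces}, arXiv:2003.02132.
\bibitem[BL]{BL} D. Bragg and M. Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.
\bibitem[BG]{BG} S. Brandhorst and V. Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.
\bibitem[BS]{BS} S. Brandhorst and I. Shimada, \emph{Automorphism groups of certain Enriques surfaces}, arXiv:2012.10622.
\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Low-dimensional lattices IV: the mass formula}, Proc. Roy. Soc. London A 419 (1988).
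\bibitem[GY]{GY} W. T. Gan and J.-K. Yu, \emph{Group schemes and local densities}, Duke Math. J. 105 (2000).
\bibitem[Ja1]{Ja1} J. Jang, \emph{An Enriques involution of a supersingular K3 surface over odd characteristic}, arXiv:1301.1118.
\bibitem[Ja2]{Ja2} J. Jang, \emph{N\'eron--Severi group preserving lifting of K3 surfaces and applications}, Math. Res. Lett. 22 (2015).
\bibitem[Ki]{Ki} O. King, \emph{A mass formula for unimodular lattices with no roots}, Math. Comp. 72 (2003).
\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[Og1]{Og1} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).
\bibitem[Og2]{Og2} A. Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, in: Arithmetic and Geometry II, Progr. Math. 36 (1983).
\bibitem[Oh]{Oh} H. Ohashi, \emph{On the number of Enriques quotients of a K3 surface}, Publ. RIMS 43 (2007).
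\bibitem[RS]{RS} A. N. Rudakov and I. R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, Current Problems in Mathematics 18 (1981).
\bibitem[SV]{SV} I. Shimada and D. C. Veniani, \emph{Enriques involutions on singular K3 surfaces of small discriminants}, Ann. Sc. Norm. Super. Pisa 21 (2020).
\bibitem[So]{So} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963).
\bibitem[Vi]{Vi} E. B. Vinberg, \emph{On some free algebras of automorphic forms}, Funct. Anal. Appl. 52 (2018).
\bibitem[Wa]{Wa} H. Wang, \emph{On the superspecial loci of orthogonal type Shimura varieties}, arXiv:1911.12283.
\bibitem[Zo]{Zo} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.
\end{thebibliography}
\end{document}
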